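\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Gnm}{\mathcal{G}_{n,m}}
\newcommand{\Nt}{N_{\triangle}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Moderate deviations of triangle counts by switching]
{Moderate Deviations of Triangle Counts in $G(n,m)$: A Short Proof for the Lower Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{(m)}\sim G(n,m)$ have density bounded away from $0$ and $1$, and let $\Nt(G_{(m)})$ be its number of triangles. Alvarado, Dias do Couto and Griffiths settled a conjecture of Neeman, Radin and Sadun by showing that
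\[
\pr{\Nt(G_{(m)})\,<\,(1-\delta)\,\Ex{\Nt(G_{(m)})}}\,\ge\,\exp(-C\delta^2n^3)
\]
for $n^{-1}\le\delta\le C^{-1}n^{-3/4}$. We give a short, self-contained proof of their theorem, with an explicit constant $C$. It uses a degree-preserving switching and the second and fourth moments of one sum. No concentration inequality, normal approximation or quasirandomness property is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The triangle count of a random graph is a basic test case for methods that handle dependent random variables. Its fluctuations on the scale of the standard deviation are described by the central limit theorem of Ruci\'nski~\cite{Ru}. For deviations on the scale of the mean, see Chatterjee and Varadhan~\cite{CV} for dense graphs, Harel, Mousset and Samotij~\cite{HMS} for the sparse upper tail, and Zhao~\cite{Z}, Kozma and Samotij~\cite{KS} and Huang and Li~\cite{HL} for the lower tail.

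This article concerns the moderate deviations which lie between these two scales. Let $G_{(m)}\sim G(n,m)$ be a uniformly random graph with $n$ vertices and $m$ edges. Write $\Nt(G)$ for the number of triangles in a graph $G$, and set $\mu_{n,m}:=\Ex{\Nt(G_{(m)})}$. At a fixed edge density in $(0,1)$, it is known that
\[
-\log\pr{\Nt(G_{(m)})<(1-\delta)\mu_{n,m}}\,=\,
\begin{cases}
\Theta(\delta^2n^3) & \text{if } n^{-3/2}\ll\delta\ll n^{-1},\\
\Theta(\delta^{2/3}n^2) & \text{if } n^{-3/4}\ll\delta\ll 1.
\end{cases}
\]
The first case is due to Goldschmidt, Griffiths and Scott~\cite{GGS}, and the second to Neeman, Radin and Sadun~\cite{NRS}, who conjectured that the order $\delta^2n^3$ persists for $n^{-1}\ll\delta\ll n^{-3/4}$. The missing part was the lower bound on the probability, and this was supplied by Alvarado, Dias do Couto and Griffiths~\cite[Theorem 1.1]{ADG}. We prove their theorem in the following form.

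\begin{theorem}\label{thm:main}
Let $\lambda\in(0,1)$ and $C:=10^4\lambda^{-16}$. If $n^{-1}\le\delta\le C^{-1}n^{-1/2}$ and $\lambda\binom n2\le m\le(1-\lambda)\binom n2$, then
\[
\pr{\Nt(G_{(m)})\,<\,(1-\delta)\mu_{n,m}}\,\ge\,\exp(-C\delta^2n^3)\,.
\]
\end{theorem}

This range of $\delta$ contains the range $n^{-1}\le\delta\le C^{-1}n^{-3/4}$ of~\cite{ADG}. The extension is only a by-product of the method, since the bound of~\cite{NRS} is stronger for $\delta\gg n^{-3/4}$. Writing $p=m/\binom n2$, we have $\mu_{n,m}\le p^3\binom n3$, so the theorem also holds with $p^3\binom n3$ in place of $\mu_{n,m}$.

The proof in~\cite{ADG}, which is the only earlier one we know of, exposes most of the edges and ranks the remaining pairs by a recentred codegree, called \emph{synergy}. It then conditions on the last edges favouring the lower half of the ranking. The difficulty lies in the triangles which contain two or three of these last edges. To control them, the authors show that the synergies at each vertex are close to normally distributed, and combine this with several quasirandomness properties and a Goodman-type formula. In our construction no triangle contains three of the pairs that we modify, and the expected number of triangles containing two of them does not change at all.

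We take two ideas from~\cite{ADG}: moving edges towards pairs of small codegree, and using Markov's inequality to pass from an expectation to a probability. The other tools are classical. Our switching is the interchange of Ryser~\cite{Ry}. Choosing the better of two signs in each of many blocks is the ``unbalancing lights'' argument, see~\cite[Section 2.5]{AS}, and blocks are also a standard way to bound the tails of Rademacher sums from below, see~\cite{MS}. The moment computation in Section~\ref{sec:proof} is the usual proof of Khintchine's inequality, see~\cite{B}.

\section{An overview of the proof}\label{sec:overview}

Let $\Gnm$ be the set of graphs with vertex set $[n]$ and $m$ edges. We shall find a map from $\Gnm$ to itself which destroys many triangles on average, and which does not send too many graphs to the same place.

\begin{prop}\label{prop:main}
Under the hypotheses of Theorem~\ref{thm:main}, there is a map $\varphi:\Gnm\to\Gnm$ such that
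\begin{enumerate}
\item[(i)] every graph has at most $\exp(C\delta^2n^3/2)$ preimages under $\varphi$, and
\item[(ii)] $\Ex{\Nt(\varphi(G_{(m)}))}\,\le\,(1-2\delta)\mu_{n,m}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{L}$ be the set of graphs in $\Gnm$ with fewer than $(1-\delta)\mu_{n,m}$ triangles. By (ii) and Markov's inequality,
\[
\frac{|\varphi^{-1}(\mathcal{L})|}{|\Gnm|}\,\ge\,1-\frac{1-2\delta}{1-\delta}\,\ge\,\delta\,.
\]
Hence $|\mathcal{L}|/|\Gnm|\ge\delta\exp(-C\delta^2n^3/2)$, by (i). This suffices, because $\delta\ge n^{-1}$ gives $\delta^{-1}\le n\le\exp(C\delta^2n^3/2)$.
\end{proof}

Here is the idea behind $\varphi$. Divide the vertices into three sets $U,V,W$, and divide the pairs between $V$ and $W$ into $k\approx\delta^2n^3$ blocks. Each block can be switched to a second configuration with the same degrees. Switching a block changes the number of triangles with one vertex in each set by a sum of about $n^3/k$ random signs. The map $\varphi$ switches exactly those blocks for which this number goes down. It is at most $2^k$-to-one, and it removes about $k\sqrt{n^3/k}\approx\delta n^3$ triangles on average.

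In Section~\ref{sec:map} we define $\varphi$ and verify (i). In Section~\ref{sec:count} we give an exact formula for its effect on the expected triangle count. In Section~\ref{sec:proof} we estimate this formula and obtain (ii).

\subsection*{Notation}
We write $N:=\binom n2$, $x^+:=\max\{x,0\}$ and $(x)_t:=x(x-1)\cdots(x-t+1)$. For a graph $G$, we let $a_{xy}=a_{xy}(G)$ be the indicator that $xy$ is an edge, and $G[V,W]$ be the bipartite graph formed by the edges between $V$ and $W$. In probabilities and expectations, $G$ is uniform on $\Gnm$. The hypotheses of Theorem~\ref{thm:main} are assumed from now on.

\section{Defining the map $\varphi$}\label{sec:map}

Set
\[
s:=\lfloor n/5\rfloor\,,\qquad r:=\lfloor C\delta^2n^2\rfloor\qquad\text{and}\qquad\ell:=\lfloor s/r\rfloor\,.
\]
The bounds on $\delta$ imply that $n\ge C^2$ and $1\le C\delta^2n^2\le n/C$. In particular $1\le r\le s$, and
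\begin{equation}\label{eq:par}
s\ge\frac n6\,,\qquad r\ge\frac{C\delta^2n^2}{2}\,,\qquad \ell\ge\frac{s}{2r}\,,\qquad \lambda N\ge15\,.
\end{equation}
Fix a partition of the vertex set into three parts $U$,
\[
V=\{v_i,v_i':i\in[s]\}\qquad\text{and}\qquad W=\{w_j,w_j':j\in[r\ell]\}\,,
\]
where $|V|=2s$ and $|W|=2r\ell\le 2s$, so that $|U|\ge s$.

The \emph{square} $Q_{ij}$ is the set of four pairs joining $\{v_i,v_i'\}$ to $\{w_j,w_j'\}$. The squares partition the pairs between $V$ and $W$. Given a graph $G$, let
\[
\sigma_{ij}\,:=\,
\begin{cases}
+1&\text{if } E(G)\cap Q_{ij}=\{v_iw_j,\,v_i'w_j'\},\\
-1&\text{if } E(G)\cap Q_{ij}=\{v_iw_j',\,v_i'w_j\},\\
0&\text{otherwise.}
\end{cases}
\]
To \emph{switch} $Q_{ij}$ is to replace one of these two matchings by the other if $\sigma_{ij}\ne0$, and to do nothing if $\sigma_{ij}=0$. This operation is its own inverse. It preserves every degree of $G[V,W]$, and so also the number of edges.

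Divide $[r\ell]$ into $r$ intervals of length $\ell$. A \emph{block} is a set of squares of the form $B=\{Q_{ij}:j\in J\}$, where $i\in[s]$ and $J$ is one of these intervals. There are $rs$ blocks, and each square belongs to exactly one. The \emph{gain} of the block $B$ in $G$ is
\begin{equation}\label{eq:gain}
\Delta_B\,:=\,\sum_{j\in J}\,\sum_{u\in U}\,\sigma_{ij}\,(a_{uv_i}-a_{uv_i'})\,(a_{uw_j}-a_{uw_j'})\,.
\end{equation}

\begin{definition}
The graph $\varphi(G)$ is obtained from $G$ by switching all the squares in every block $B$ with $\Delta_B>0$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
We can recover $G$ from $\varphi(G)$ and the set of switched blocks, by switching those blocks again. So each graph has at most $2^{rs}$ preimages, and $rs\le C\delta^2n^3/5$.
\end{proof}

\section{Relating gains and triangle counts}\label{sec:count}

The gains account for the whole change in the expected number of triangles.

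\begin{lem}\label{lem:count}
We have $\displaystyle\ \Ex{\Nt(\varphi(G))}\,=\,\mu_{n,m}-\sum_B\Ex{\Delta_B^+}$.
\end{lem}

\begin{proof}
Write $\Nt=T_0+T_1+T_2$, where $T_h$ counts the triangles with exactly $h$ edges between $V$ and $W$. As $\varphi$ only alters pairs between $V$ and $W$, we have $T_0(\varphi(G))=T_0(G)$.

A triangle counted by $T_1$ has one vertex in each of $U$, $V$ and $W$, so
\[
T_1(G)\,=\,\sum_{v\in V,\,w\in W}a_{vw}\sum_{u\in U}a_{uv}a_{uw}\,.
\]
The inner sums are not affected by switchings. Switching $Q_{ij}$ therefore decreases $T_1$ by
\[
\sigma_{ij}\sum_{u\in U}\big(a_{uv_i}a_{uw_j}+a_{uv_i'}a_{uw_j'}-a_{uv_i}a_{uw_j'}-a_{uv_i'}a_{uw_j}\big)\,,
\]
whichever other squares have been switched. This is the inner sum in~\eqref{eq:gain}, and so $T_1(\varphi(G))=T_1(G)-\sum_B\Delta_B^+$.

It remains to show that $\Ex{T_2(\varphi(G))}=\Ex{T_2(G)}$. Let $I$ be the set of pairs which lie inside $V$ or inside $W$. A triangle counted by $T_2$ is a path with two edges between $V$ and $W$, closed by an edge in $I$. Condition on $E(G)\setminus I$. No gain depends on a pair in $I$, so this determines both $G[V,W]$ and $\varphi(G)[V,W]$, and these two graphs have the same degrees $d(x)$. The graphs $G$ and $\varphi(G)$ agree on $I$, and by symmetry every pair of $I$ is an edge with the same conditional probability $\theta$. Hence $T_2(G)$ and $T_2(\varphi(G))$ both have conditional expectation
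\[
\theta\sum_{x\in V\cup W}\binom{d(x)}{2}\,.\qedhere
\]
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now show that each block gains at least a constant times the square root of the number of terms in~\eqref{eq:gain}.

\begin{lem}\label{lem:gain}
Every block $B$ satisfies $\displaystyle\ \Ex{\Delta_B^+}\,\ge\,\frac{\lambda^8s}{5\sqrt r}$.
\end{lem}

\begin{proof}
Denote the terms of~\eqref{eq:gain} by $\xi_{ju}\in\{-1,0,1\}$. By~\eqref{eq:par}, their number is $K:=\ell|U|\ge s^2/(2r)$.

The term $\xi_{ju}$ depends on eight pairs. It is non-zero for exactly $2^3$ configurations of these pairs, each having four edges and four non-edges. Since $m$ and $N-m$ are both at least $\lambda N\ge15$, it follows that
\[
\rho\,:=\,\pr{\xi_{ju}\ne0}\,=\,\frac{8\,(m)_4\,(N-m)_4}{(N)_8}\,\ge\,8\left(\frac{4\lambda}{5}\right)^8\,\ge\,\lambda^8\,.
\]

Exchanging the values of $a_{uw_j}$ and $a_{uw_j'}$ is a bijection of $\Gnm$ which reverses the sign of $\xi_{ju}$ and fixes every other term of $\Delta_B$. Thus $\Delta_B$ has a symmetric distribution, and a product of terms has mean zero if some term occurs in it an odd number of times. Expanding the powers, and using $\mathbb{E}[\xi_{ju}^2\xi_{j'u'}^2]\le\rho$, we obtain
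\[
\Ex{\Delta_B^2}\,=\,K\rho\qquad\text{and}\qquad\Ex{\Delta_B^4}\,\le\,K\rho+3K(K-1)\rho\,\le\,3K^2\rho\,.
\]
H\"older's inequality gives $\Ex{\Delta_B^2}\le\Ex{|\Delta_B|}^{2/3}\,\Ex{\Delta_B^4}^{1/3}$, and so
\[
\Ex{\Delta_B^+}\,=\,\frac{\Ex{|\Delta_B|}}{2}\,\ge\,\frac{(K\rho)^{3/2}}{2\,(3K^2\rho)^{1/2}}\,=\,\rho\sqrt{\frac{K}{12}}\,\ge\,\frac{\lambda^8s}{\sqrt{24r}}\,\ge\,\frac{\lambda^8s}{5\sqrt r}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(ii)]
By~\eqref{eq:par} and the choice of $C$, we have $s\ge n/6$ and $\sqrt r\ge60\lambda^{-8}\delta n$. There are $rs$ blocks, so Lemmas~\ref{lem:count} and~\ref{lem:gain} give
\[
\mu_{n,m}-\Ex{\Nt(\varphi(G))}\,\ge\,\frac{\lambda^8\sqrt r\,s^2}{5}\,\ge\,\frac{\delta n^3}{3}\,\ge\,2\delta\mu_{n,m}\,,
\]
where the last step uses $\mu_{n,m}\le n^3/6$.
\end{proof}

This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

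\section{Concluding Remarks}

There is a direct link between gains and synergies. The inner sum in~\eqref{eq:gain} is, up to the factor $\sigma_{ij}$, the alternating sum around $Q_{ij}$ of the codegrees counted in $U$. Subtracting any quantity of the form $f(v)+f(w)$ from the codegree of each pair $vw$ leaves this alternating sum unchanged. Synergy is a recentring of that form, introduced in~\cite{ADG} to make the favoured pairs nearly regular. A switching performs the recentring automatically and preserves degrees exactly, which is why Lemma~\ref{lem:count} has no error term.

Like the proof in~\cite{ADG}, ours loses a constant factor in the exponent. It does not determine the leading constant for $n^{-1}\ll\delta\ll n^{-3/4}$, which Neeman, Radin and Sadun~\cite{NRS} conjecture to be the same as in the range covered by~\cite{GGS}.

\end{document}
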